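# Martin-Löf randomness is stability of frequencies under two Kolmogorov–Loveland selections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a binary sequence is Martin-Löf random if and only if every infinite sequence obtained from it by two successive Kolmogorov–Loveland selections obeys the law of large numbers. This holds for every bias $p\in(0,1)$, computable or not. The first selection can be one fixed rule $T$, which only reorders the bits. In particular, $X$ is Martin-Löf random if and only if both $X$ and $T(X)$ are Kolmogorov–Loveland random.

## 1. Introduction

Von Mises [22] proposed to call a sequence random if it has a limiting frequency that no admissible place selection can change. The standard definition today is Martin-Löf's [9], which uses effective null sets instead. An old problem is whether a natural class of place selections yields exactly Martin-Löf's notion; see [6, 20] for the history. We show that the rules of Kolmogorov [5] and Loveland [8] do, once they are closed under composition.

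### Definitions

Fix any real $p\in(0,1)$, and let $\mu=\mu_p$ be the Bernoulli measure on $2^{\mathbb N}$.

A *$p$-test* is a uniformly effectively open sequence $(U_n)$ with $\mu(U_n)\le 2^{-n}$. A sequence *fails* the test if it lies in $\bigcap_n U_n$, and it is *$p$-random* if it fails no $p$-test. Tests have no oracle for $p$. Giving them one defines the same class [3], but we do not use this.

A *selection rule* is an algorithm that repeatedly names a position it has not yet inspected, declares whether it selects that position, and then learns the bit there. It may diverge. We write $S(X)$ for the sequence of bits that the rule $S$ selects from $X$, in order of selection. A sequence $X$ is *$p$-stochastic* if every infinite $S(X)$ has limiting frequency of ones equal to $p$.

For $p=1/2$ these notions are called *ML-random* and *KL-stochastic*. A sequence is *KL-random* if no algorithm that inspects bits in this way, and bets on them at even odds without borrowing, gains unbounded capital [12]. Partial and total betting algorithms define the same class, and

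$$\text{ML-random}\ \Rightarrow\ \text{KL-random}\ \Rightarrow\ \text{KL-stochastic};$$

see [10, 11, 12].

### Previous results

* Ville [21] showed that no countable family of left-to-right rules, such as Church's [2], is enough.
* Shen [19], using an idea of van Lambalgen [6], showed that KL-stochasticity is strictly weaker than ML-randomness. Earlier [18] he had obtained a frequency-style equivalent of ML-randomness by admitting a more general kind of rule.
* Merkle [10] showed that the KL-stochastic sequences are not closed under selection. So compositions of rules define a strictly smaller class. To my knowledge, that class has not been identified.
* Liu and Meng [7] recently proved that even KL-randomness is strictly weaker than ML-randomness.
* Rute [17] asked whether KL-randomness is invariant under computable isomorphisms. Kjos-Hanssen [4] has now shown that it depends on the base of expansion.
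* Petrović characterized ML-randomness by pairs of *betting* strategies. In [15] they bet on general clopen sets. In [16] they bet on the bits of a one-to-many encoding of $X$, in which $X$ is a sparse subsequence.

### New results

**Theorem 1.** There is a selection rule $T$, which selects every position of every input exactly once, such that for all $p\in(0,1)$ and all $X$,

$$X\text{ is }p\text{-random}\iff X\text{ and }T(X)\text{ are both }p\text{-stochastic}.$$

The map $T$ is a computable homeomorphism of $2^{\mathbb N}$ that preserves every $\mu_p$.

When stochasticity of $T(X)$ fails, it fails by the largest possible margin.

**Theorem 2.** For every $p\in(0,1)$ and every $p$-test there is a selection rule $S$ with the following properties.

1. If $X$ is $p$-stochastic and fails the test, then $S(T(X))$ is infinite and has limiting frequency of ones equal to $1$.
2. If moreover $p=1/2$ and $X$ is KL-random, then $S(T(X))$ contains only finitely many zeros.

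For computable $p$ there is a universal test, so one rule $S$ serves for all $X$.

**Corollary 3.** The following are equivalent.

1. $X$ is $p$-random.
2. Every infinite sequence obtained from $X$ by finitely many successive selections has limiting frequency $p$.
3. The same holds for two successive selections.

Thus the $p$-random sequences form the largest class of sequences of limiting frequency $p$ that is closed under selecting infinite sequences.

By [19], "two" cannot be replaced by "one".

**Corollary 4.** The following are equivalent.

1. $X$ is ML-random.
2. $\Phi(X)$ is KL-random for every computable homeomorphism $\Phi$ that preserves $\mu_{1/2}$.
3. $X$ and $T(X)$ are KL-random.

So the coordinate-independent part of KL-randomness is exactly ML-randomness. Together with [7], this also shows that KL-randomness is not closed under selection.

### The method and its sources

The method resembles an idea of Persiau, De Bock and de Cooman [14]. They let an auxiliary path switch between two forecasts. An effective supermartingale that relies on the state of the switch infinitely often yields a selection process that predicts the path. In this way a frequency condition on the switching path controls all effective tests.

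Their path is external to the data, and their selection processes need not be computable. We take the switching path from $X$ itself, and let it switch between permutations of the remaining bits. A control word $c$ followed by a tail $W$ becomes $c$ followed by a permuted tail $W^c$.

From a test we then compute lists $L(W)$ of at most $12$ words such that

$$c\in L(W)\cup L(W^c).$$

So each long control word can be almost predicted, either in $X$ or in $T(X)$.

Three ideas are borrowed. Two cooperating players with synchronized rounds appear in Petrović's work [15, 16]. Transferring counting bounds from random regular graphs to processes on trees is a standard method; see [1]. Our use of expansion to make assignments online is akin to the proofs of Muchnik's theorem in [13]. Everything needed for Theorem 1 is proved below.

## 2. Elementary facts

From now on $p$ is fixed, and "random" and "stochastic" refer to $p$.

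**Lemma 5.**

(a) A random sequence has limiting frequency $p$, and every infinite sequence selected from it is random.

(b) If $X$ is stochastic and $f:\mathbb N\to\mathbb N$ is a computable injection, then $X\circ f$ is stochastic.

(c) Let $X$ be stochastic and let $E\subseteq\{0,1\}^N$. Suppose an algorithm names an infinite sequence of $N$-tuples $Q_1,Q_2,\dots$ of positions, with no position repeated, and names $Q_k$ after inspecting only $Q_1,\dots,Q_{k-1}$. Then $\{k: X|Q_k\in E\}$ has density $\mu(E)$.

*Proof.* (a) Let $r>p$ be rational, and fix a rational $0<\eta<r-p$. By Hoeffding's inequality, the set of sequences with a prefix of length at least $n$ and frequency at least $r$ has measure at most $\sum_{k\ge n}e^{-2\eta^2k}$. A computable subsequence of these sets is a test. Rationals $r<p$ are treated in the same way. This proves the first claim.

Given the history of a rule $S$, each newly inspected bit is $1$ with probability $p$. So the effectively open set $\{X: S(X)\text{ extends }\sigma\}$ has measure at most $\mu[\sigma]$. Hence tests pull back to tests.

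(b) Simulate a rule for $X\circ f$ on $X$, inspecting $f(i)$ in place of $i$.

(c) We show by induction on $|w|\le N$ that the tuples whose pattern begins with $w$ have density $\mu[w]$. Assume this for some $w$ with $|w|<N$. Consider the rule that inspects each tuple in order, and selects entry $|w|+1$ exactly when the preceding entries spell $w$. It selects infinitely many bits, so a limiting fraction $p$ of them are ones. This gives the claim for $w0$ and $w1$. ∎

## 3. From a small open set to short lists

Let $\Sigma$ be an alphabet of size $d\ge2$, and let

$$G=\langle c\in\Sigma\mid c^2=1\rangle .$$

The elements of $G$ are the words with no two equal adjacent letters. Joining $v$ to $vc$ makes $G$ a $d$-regular tree, which we root at the empty word. We identify $G$ with $\mathbb N$ by the length-lexicographic order.

For $W\in2^G$ and $v\in G$, put

$$W^v(g)=W(vg).$$

Then $(W^v)^u=W^{vu}$. Each map $W\mapsto W^v$ is a computable permutation of coordinates, so it preserves $\mu$ and stochasticity.

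For $A\subseteq2^G$, let

$$\deg_A(W)=\#\{c\in\Sigma: W^c\in A\}.$$

Each map $W\mapsto W^c$ is a measure-preserving involution. So for measurable $A$ and $B$,

$$\int_A\deg_B\,d\mu=\int_B\deg_A\,d\mu. \tag{1}$$

Put $\varepsilon=1/(16d^2)$.

### 3.1. Small sets are sparse

**Lemma 6.** If $A$ is clopen and $\mu(A)<\varepsilon$, then $\int_A\deg_A\,d\mu\le4\mu(A)$.

*Proof.* For large even $n$, choose independent uniform perfect matchings of $\{1,\dots,n\}$, one for each colour $c\in\Sigma$. They form an edge-coloured multigraph and define a right action $i\mapsto ig$ of $G$.

Any $k\le n/4$ prescribed distinct coloured pairs are all edges with probability at most $(n-2k)^{-k}\le(2/n)^k$. A set of $s$ vertices contains at most $ds^2/2$ coloured pairs. Use the bound $\binom ab\le(ea/b)^b$. For $1\le s\le\varepsilon n$, the probability that some set of $s$ vertices spans at least $2s$ edges is then at most

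$$\Big(\frac{en}{s}\Big)^{s}\Big(\frac{eds}{4}\Big)^{2s}\Big(\frac2n\Big)^{2s}=\Big(\frac{e^3d^2s}{4n}\Big)^s\le3^{-s}.$$

Summing over $s$, we find that with probability at least $1/2$,

$$\text{every vertex set } I \text{ with } |I|\le\varepsilon n \text{ spans at most } 2|I| \text{ edges.} \tag{2}$$

Now give the vertices independent Bernoulli($p$) labels $z(i)$, and define $W_i(g)=z(ig)$. Then $(W_i)^c=W_{ic}$.

Let $F$ be a real function on $2^G$ that depends only on the coordinates in a finite ball $B$ around the root. Fix $i\ne j$. Exposing the matchings edge by edge shows that, with probability $1-O(1/n)$, the $2|B|$ vertices $ig,jg$ with $g\in B$ are distinct. Given this event, $F(W_i)$ and $F(W_j)$ are independent and have the law of $F$ under $\mu$. By Chebyshev's inequality,

$$\frac1n\sum_iF(W_i)\longrightarrow\int F\,d\mu\quad\text{in probability.}$$

Let $I=\{i:W_i\in A\}$, and let $e(I)$ be the number of edges it spans. Taking $F=1_A$ and $F=1_A\deg_A$ gives

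$$|I|/n\to\mu(A),\qquad 2e(I)/n\to\int_A\deg_A\,d\mu$$

in probability. Since $\mu(A)<\varepsilon$, statement (2) gives $2e(I)\le4|I|$ with probability at least $1/2-o(1)$. The lemma follows. ∎

### 3.2. Peeling removes every stochastic point

For clopen $A$, define clopen sets

$$A^{(0)}=A,\qquad A^{(t+1)}=\{W\in A^{(t)}:\deg_{A^{(t)}}(W)\ge6\}.$$

If $\mu(A)<\varepsilon$, Lemma 6 shows that their intersection is null. A stochastic sequence can lie in an effectively closed null set, so we need a stronger statement.

**Lemma 7.** If $A$ is clopen and $\mu(A)<\varepsilon$, then $\bigcap_tA^{(t)}$ contains no stochastic sequence.

*Proof.* Choose $R$ such that $A$ depends only on the coordinates within distance $R$ of the root. Given $W$, call a vertex $v$ *$0$-rich* if $W^v\in A$. This depends only on the bits within distance $R$ of $v$. Call $v$ *$(t+1)$-rich* if it is $0$-rich and has at least five $t$-rich children. By induction, a $(t+1)$-rich vertex is $t$-rich.

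For a non-root vertex $v$, the probability of being $t$-rich depends only on the last letter of $v$. Let $q_t$ be the largest of these probabilities.

*Step 1: $q_t\to0$.* Put $C_0=A$ and $C_{t+1}=\{W\in C_t:\deg_{C_t}(W)\ge5\}$. Lemma 6 gives $5\mu(C_{t+1})\le4\mu(C_t)$. By induction, if $v$ is $t$-rich then $W^v\in C_t$. Hence $q_t\le(4/5)^t$.

*Step 2: the decay is doubly exponential.* Put $M=R+1$. A $(t+M)$-rich vertex $v$ has two $t$-rich descendants $u,u'$ that lie $M$ levels below it, in the subtrees of two different children of $v$. Whether $u$ is $t$-rich depends only on bits in the first of these subtrees, and likewise for $u'$ and the second. For fixed $u,u'$ the two events are therefore independent. A union bound gives

$$d^{2M}q_{t+M}\le(d^{2M}q_t)^2 .$$

By Step 1, choose $t_0$ with $d^{2M}q_{t_0}\le1/2$. Then $q_{t_0+kM}\le2^{-2^k}$ for all $k$. We can therefore fix $t$ such that

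$$q_t<d^{-2H-1},\qquad\text{where } H=t+2R+1. \tag{3}$$

*Step 3: exploring the tree.* For a non-root vertex $v$, let $Q_v$ be the tuple of its descendants from $H-R$ to $2H-R-1$ levels below it, in length-lexicographic order. All these tuples have the same length $N$. Since $H+t+R=2H-R-1$, the pattern $W|Q_v$ determines which vertices $H$ levels below $v$ are $t$-rich.

Call $v$ *fertile* if at least one of those vertices is $t$-rich. The set of patterns that make $v$ fertile depends only on the last letter of $v$, and has measure at most $d^Hq_t$. Let $E\subseteq\{0,1\}^N$ be the union of these $d$ sets. By (3),

$$\mu(E)\le d^{H+1}q_t<d^{-H}.$$

Now suppose that $W$ lies in $C=\bigcap_jA^{(j)}$. The sets $A^{(j)}$ decrease and $\Sigma$ is finite, so $\deg_C\ge6$ everywhere on $C$. Thus every vertex $v$ with $W^v\in C$ has at least five children with the same property. All such vertices are therefore $t$-rich, and they include an infinite descending path starting at some non-root vertex $v_0$.

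Run the following algorithm on $W$, with a queue that initially contains only $v_0$. At each step, remove the first vertex $v$, inspect $Q_v$, and append all $t$-rich vertices that lie $H$ levels below $v$.

The processed vertices are distinct and their depths are congruent modulo $H$, so the inspected tuples are disjoint. The infinite path ensures that the queue never empties. Hence the first $n$ steps append at least $n$ vertices. Only fertile vertices append anything, and each appends at most $d^H$ vertices. So at least $nd^{-H}$ of the first $n$ patterns lie in $E$. By Lemma 5(c), $W$ is not stochastic. ∎

### 3.3. The list lemma

Given an open set $V\subseteq 2^G$, call $W$ *good for $V$* if $W$ is stochastic and $W^v\in V$ for all $v\in G$. If $W$ is good, then so is every $W^v$.

**Lemma 8.** Let $V$ be effectively open with $\mu(V)\le1/(100d^3)$. From $\Sigma$ and an index for $V$ one can compute an oracle algorithm $L$ with the following properties. For every good $W$, it halts and outputs a set $L(W)\subseteq\Sigma$ with $|L(W)|\le12$. For every good $W$ and every $c\in\Sigma$,

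$$c\in L(W)\cup L(W^c).$$

*Proof.* Write $V$ as the union of a computable increasing sequence of clopen sets $V[s]$. Define a computable sequence of clopen sets by

$$A_0=\varnothing,\qquad A_{s+1}=A_s\cup V[s]\cup\{W:\deg_{A_s}(W)\ge3\}.$$

We claim that $\mu(A_s)\le3\mu(V)$ for all $s$. Assume this for $s$. Then

$$\mu(A_{s+1})\le\mu(V)+(d+1)\mu(A_s)\le(3d+4)\mu(V)<\varepsilon,$$

so Lemma 6 applies to $A_{s+1}$. Put $D_j=A_{j+1}\setminus A_j$. On $D_j\setminus V$ we have $\deg_{A_j}\ge3$. By (1),

$$4\mu(A_{s+1})\ \ge\sum_{i,j\le s}\int_{D_j}\deg_{D_i}d\mu\ \ge\ 2\sum_{j\le s}\int_{D_j}\deg_{A_j}d\mu\ \ge\ 6\big(\mu(A_{s+1})-\mu(V)\big).$$

This proves the claim. In particular, Lemma 7 applies to every $A_s$.

For good $W$, let $\tau(W)$ be the least $s$ with $W\in A_s$. It exists because $W\in V$. For $s\ge\tau(W)$, let $r_s(W)$ be the largest $t$ with $W\in A_s^{(t)}$. It exists by Lemma 7. Both numbers can be computed from $W$.

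Put $c$ in $L(W)$ if and only if one of the following holds:

* (i) $\tau(W^c)\le\tau(W)-2$;
* (ii) $|\tau(W^c)-\tau(W)|\le1$ and $r_s(W^c)\ge r_s(W)$, where $s=\max\{\tau(W),\tau(W^c)\}$.

This computation halts on good $W$. Since $(W^c)^c=W$, every letter $c$ belongs to $L(W)$ or to $L(W^c)$.

At most two letters satisfy (i), since three would put $W$ in $A_{\tau(W)-1}$.

In (ii), $s$ is either $\tau(W)$ or $\tau(W)+1$. Fix one of these values and put $t=r_s(W)$. Then $W\in A_s^{(t)}\setminus A_s^{(t+1)}$, so at most five letters $c$ have $W^c\in A_s^{(t)}$. Hence $|L(W)|\le2+5+5=12$. ∎

## 4. The rule $T$

For each $m\ge1$, apply the notation of Section 3 to the alphabet $\Sigma_m=\{0,1\}^m$, and call the group $G_m$. As before, $G_m$ is identified with $\mathbb N$.

We define below a computable sequence of disjoint intervals $[a_m,b_m)$, with $b_m=a_m+m$. For $c\in\Sigma_m$, let $\rho_c$ be the involution of $\mathbb N$ that fixes $[0,b_m)$ pointwise and sends $b_m+g$ to $b_m+cg$. Here $cg$ is the product in $G_m$.

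Given $X$, put $X_0=X$. At stage $m$, write

$$X_{m-1}=\sigma_m\,c_m\,W_m,\qquad |\sigma_m|=a_m,\quad |c_m|=m,$$

and put

$$X_m=\sigma_m\,c_m\,W_m^{c_m}=X_{m-1}\circ\rho_{c_m}.$$

Thus $X_m=X\circ\pi_m$, where $\pi_m=\rho_{c_1}\circ\dots\circ\rho_{c_m}$ and $\pi_0$ is the identity.

The intervals are defined recursively, independently of $X$. Put $b_0=0$. Let $a_m$ be the least number with $a_m\ge b_{m-1}$ such that

$$\pi_{m-1}\big([0,a_m)\big)\supseteq[0,m) \tag{4}$$

for each of the finitely many choices of $c_1,\dots,c_{m-1}$.

For $k\ge m$, the map $\rho_{c_k}$ fixes $[0,b_m)$. So the pointwise limit $\pi=\lim_k\pi_k$ exists and agrees with $\pi_{m-1}$ on $[0,b_m)$. It is injective, and it is surjective by (4). Define

$$T(X)=X\circ\pi .$$

This sequence begins with $\sigma_mc_m$ for every $m$.

The map $T$ is given by a selection rule. After selecting $b_{m-1}$ bits, the rule knows $c_1,\dots,c_{m-1}$ and hence $\pi_{m-1}$. It then selects the positions $\pi_{m-1}(i)$ for $b_{m-1}\le i<b_m$.

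Every $Y$ has exactly one preimage, and it is computable from $Y$. To find it, read off $c_m=Y|[a_m,b_m)$, form $\pi$, and take $Y\circ\pi^{-1}$. The preimage of a cylinder $[\sigma]$ is obtained by assigning the bits of $\sigma$ to $|\sigma|$ distinct positions. So $T$ is a computable homeomorphism that preserves every $\mu_p$.

Let $Y=T(X)$. The *$m$-th control block* is $[a_m,b_m)$ in $Y$, and is the tuple $\pi_{m-1}(a_m),\dots,\pi_{m-1}(b_m-1)$ in $X$. In both sequences it carries the word $c_m$.

**Lemma 9.** The following hold uniformly in $m$.

(a) In both $X$ and $Y$, the $m$-th control block consists of positions $\ge m$.

(b) From $X$, without inspecting that block, one can compute its positions and any bit of $W_m$.

(c) From $Y$, without inspecting that block, one can compute any bit of $W_m^{c_m}$.

*Proof.* Part (a) follows from (4).

For (b), simulate $T$ until it has produced $a_m$ bits. This determines $\pi_{m-1}$, and $W_m(g)=X(\pi_{m-1}(b_m+g))$.

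For (c), we want $X_m(i_m)$, where $i_m=b_m+g$. For $k>m$, put $i_k=\rho_{c_k}(i_{k-1})$. Then $i_k\ge b_m$. Since the maps $\rho_c$ are involutions, $\pi_k(i_k)=\pi_m(i_m)$. By (4), $i_k<a_{k+1}$ for some $k\ge m$. For the first such $k$,

$$X_m(i_m)=X_k(i_k)=Y(i_k).$$

This computation consults only $c_{m+1},\dots,c_k$ and $Y(i_k)$. All of these lie at positions $\ge b_m$ of $Y$. ∎

## 5. Proof of Theorem 2

Fix a $p$-test $(U_n)$ and a rational $\theta$ with $0<\theta\le\min(p,1-p)$.

### 5.1. Transferring the test to the tails

Fix $m$. Every sequence $W_m^v$ with $v\in G_m$ has the form $X\circ f$, where

$$f(g)=\pi_{m-1}(b_m+vg).$$

As $c_1,\dots,c_{m-1}$ and $v$ vary, these injections form a uniformly computable list $f_1,f_2,\dots$. Each omits exactly $b_m$ positions, and those positions can be computed.

If $U$ is effectively open, then so is $U\circ f_j=\{Z\circ f_j:Z\in U\}$, uniformly. Each point of this set can be completed to a point of $U$ by filling in the omitted bits, and each such filling has probability at least $\theta^{b_m}$. By Fubini's theorem,

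$$\mu(U\circ f_j)\le\theta^{-b_m}\mu(U).$$

Compute $n(m,j)$ such that $\theta^{-b_m}2^{-n(m,j)}\le2^{-j}/(100\cdot8^m)$, and put

$$V_m=\bigcup_{j\ge1}U_{n(m,j)}\circ f_j .$$

Then $\mu(V_m)\le1/(100\cdot8^m)$. So Lemma 8, with $d=2^m$, provides algorithms $L_m$, uniformly in $m$.

For the rest of this section, let $X$ be stochastic and fail the test, and put $Y=T(X)$. By Lemma 5(b) and the definition of $V_m$, the sequence $W_m$ is good for $V_m$. Hence, for every $m$, both lists below are defined and

$$c_m\in L_m(W_m)\cup L_m(W_m^{c_m}). \tag{5}$$

### 5.2. Two predictors

We describe two algorithms, which do not depend on $X$. Alice inspects $X$, and Bob inspects $Y$.

**Round $m$.** Alice computes the list $L_m(W_m)$, and Bob computes the list $L_m(W_m^{c_m})$. By Lemma 9, neither has to inspect the $m$-th control block to do so.

Each player then inspects that block in order. Before each bit, the player considers the words on the list that agree with the part of the block seen so far. If there is at least one such word and they all have the same next bit, the player predicts that bit. Otherwise the player abstains.

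Two facts hold for each player.

* **(F1)** At most one prediction in the round is wrong. Indeed, after a wrong prediction no word remains.
* **(F2)** If $c_m$ is on the player's list, then no prediction is wrong and there are at most $11$ abstentions. Indeed, $c_m$ always remains, and each abstention eliminates another word.

**The schedule.** A round may inspect later control blocks, so the players must skip some rounds. We arrange that they skip the same ones.

Since $T$ and $T^{-1}$ are total and computable, there is a computable increasing function $h$, with $h(n)\ge n$, such that the first $n$ bits of either of $Z$ and $T(Z)$ can be computed from the first $h(n)$ bits of the other, for every $Z$.

Regard each player's round $m$ as a fixed oracle computation, in which queries to previously inspected positions are answered from memory. Let $u_m$ be the least number that exceeds every position queried in either of the two computations. By Lemma 9(a), $u_m>m$.

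After finishing round $m$, each player simulates the other's round $m$, using $T$ or $T^{-1}$, and so learns $u_m$. This inspects only positions below $h(u_m)$. Both players then proceed to round $h(u_m)$.

Starting with round $1$, both therefore play the same rounds $1=m_1<m_2<\cdots$. By induction, when round $m_k$ begins, each player has inspected only positions below $m_k$. By Lemma 9(a), the control block of that round is still uninspected. So every prediction is made before the predicted bit is seen.

**The rule $S$.** Let $S$ run Bob's algorithm and select exactly the bits that he predicts to be $1$.

### 5.3. Proof of part 1

Let $J$ be the set of $k$ for which $c_{m_k}$ is on Alice's list. The constants below may depend on $X$ and $p$.

For $b\in\{0,1\}$, consider the rule that selects the bits Alice predicts to be $b$. Since $X$ is stochastic, either this rule selects finitely many bits, or a positive limiting fraction of these predictions is wrong. That fraction is $p$ or $1-p$.

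By (F1), Alice makes at most $n$ wrong predictions in the first $n$ rounds. So she makes only $O(n)$ predictions in those rounds. By (F2),

$$\sum_{k\le n,\ k\in J}m_k=O(n). \tag{6}$$

Next consider the rule that follows Alice and selects the whole control block in each round played. It selects $c_{m_1}c_{m_2}\cdots$ from $X$. By stochasticity, the first $n$ of these words contain $(p+o(1))\ell_n$ ones, where

$$\ell_n=\sum_{k\le n}m_k\ge n^2/2 .$$

If $k\notin J$, then $c_{m_k}$ is on Bob's list, by (5). By (F2), $S$ then selects all but at most $11$ of the ones in $c_{m_k}$. Together with (6), this shows that for large $n$ the number of ones that $S$ selects in the first $n$ rounds is at least

$$(p+o(1))\ell_n-O(n)\ \ge\ pn^2/4 .$$

By (F1), $S$ selects at most $n+1$ zeros in the first $n+1$ rounds. So $S(Y)$ is infinite, and throughout the $(n+1)$-st round the proportion of zeros among the bits selected so far is $O(1/n)$. This proves part 1.

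### 5.4. Proof of part 2

Let $p=1/2$ and let $X$ be KL-random. Turn Alice into a gambler with initial capital $12$. In round $m$ she sets aside $2^{-m}$ for each word on her list. She stakes that amount, double or nothing, on the successive bits of the word, and combines these stakes into one net bet on each bit. She never stakes the proceeds of a finished round again.

She sets aside at most $12\sum_{m\ge1}2^{-m}=12$ in total, so she never borrows. Each $k\in J$ pays her $1$. Her capital is bounded because $X$ is KL-random, so $J$ is finite.

By (5) and (F2), Bob errs only in rounds $m_k$ with $k\in J$. Hence $S(Y)$ contains only finitely many zeros. ∎

## 6. Proofs of Theorem 1 and the corollaries

**Theorem 1.** The rule $T$ was constructed in Section 4, without reference to $p$. If $X$ is random, then $X$ and $T(X)$ are random and stochastic, by Lemma 5(a). If $X$ is stochastic but not random, Theorem 2 gives a rule that selects from $T(X)$ an infinite sequence of limiting frequency $1\ne p$. So $T(X)$ is not stochastic. ∎

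**Corollary 3.** Lemma 5(a) gives 1 ⇒ 2, and 2 ⇒ 3 is trivial. Assume 3. Taking the first selection to be the identity, and then to be $T$, shows that $X$ and $T(X)$ are stochastic. Theorem 1 now gives 1.

The random sequences have limiting frequency $p$ and are closed under selection, by Lemma 5(a). Every member of any other class with these two properties satisfies 2, and so is random. ∎

**Corollary 4.** Computable measure-preserving homeomorphisms pull tests back to tests, and ML-random sequences are KL-random. This gives 1 ⇒ 2. Taking $\Phi$ to be the identity and then $T$ gives 2 ⇒ 3. KL-random sequences are KL-stochastic, so Theorem 1 gives 3 ⇒ 1. ∎
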